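\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cha}{\check{\alpha}}

\numberwithin{equation}{section}

\begin{document}

\title{Miura-Pl\"ucker opers, monodromy, and the Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Bethe Ansatz equations for the inhomogeneous Gaudin
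model can be encoded by connections on the projective line. Brinson,
Sage, and Zeitlin matched these solutions with nondegenerate twisted
Miura-Pl\"ucker opers. Using B\"acklund transformations and a
specialization argument, they showed that such an oper is a twisted
Miura oper if its combinatorial datum is admissible. In this paper, we
give a short and self-contained proof of their theorem which needs no
admissibility hypothesis. The Serre relations show that the connection
has no monodromy, and an induction on the height of roots then makes it
constant. We obtain a bijection between solutions of the Bethe Ansatz
equations and nondegenerate twisted Miura opers for every simple Lie
algebra and every twist.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the Gaudin model, the Bethe Ansatz produces joint eigenvectors of
commuting Hamiltonians from solutions of a system of algebraic
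equations. These equations have a geometric meaning, which is expressed
in terms of connections for the Langlands dual group.

Let $G$ be a simply connected simple complex group with Lie algebra
$\fg$, simple roots $\alpha_1,\dots,\alpha_r$, and Cartan matrix
$(a_{ij})$. The inhomogeneous Gaudin model for ${}^L\fg$ depends on
distinct points $z_1,\dots,z_N\in\C$, dominant integral coweights
$\check\lambda_1,\dots,\check\lambda_N$ of $\fg$, and a twist $Z$ in
the Cartan subalgebra of $\fg$. Its Bethe Ansatz equations are
\begin{equation}\label{bethe}
\langle\alpha_i,Z\rangle
+\sum_{k=1}^N\frac{\langle\alpha_i,\check\lambda_k\rangle}{w^i_\ell-z_k}
-\sum_{(j,s)\ne(i,\ell)}\frac{a_{ji}}{w^i_\ell-w^j_s}=0,
\qquad 1\le i\le r,\quad 1\le\ell\le d_i.
\end{equation}
Terms with numerator zero are omitted, and the remaining denominators
must not vanish. Solutions are counted up to reordering
$w^i_1,\dots,w^i_{d_i}$ for each $i$.

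For $Z=0$, Feigin, Frenkel, and Reshetikhin \cite{FFRe} and Frenkel
\cite{Fr} interpreted \eqref{bethe} as the condition that a certain
\emph{oper} has no singularity at the points $w^i_\ell$. Nonzero twists
were treated by Feigin, Frenkel, Rybnikov, and Toledano Laredo
\cite{FFTL,FFRy}; the oper then has an irregular singularity at
$\infty$.

Brinson, Sage, and Zeitlin \cite{BSZ} later described the solutions of
\eqref{bethe} by \emph{$Z$-twisted Miura opers}. These are triangular
oper connections which a rational triangular gauge transformation takes
to $\partial_z+Z$. Following the $q$-difference theory of \cite{FKSZ},
they first match the solutions with nondegenerate \emph{$Z$-twisted
Miura-Pl\"ucker opers}, for which the gauge equivalence is required
only on $r$ associated bundles of rank two. Their main theorem
\cite[Theorems 6.18 and 6.19]{BSZ} says that such an oper is a
$Z$-twisted Miura oper, and hence that nondegenerate $Z$-twisted Miura
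opers parameterize the solutions of \eqref{bethe}, provided that the
combinatorial datum is \emph{admissible}. This datum records the
degrees of the polynomials involved and the roots vanishing on $Z$. It
is admissible if some solution with that datum stays nondegenerate
under a chain of B\"acklund transformations along a reduced word for
the longest element of the Weyl group. The proof handles such generic
solutions using products of Bruhat cells and reaches the others by
specializing formal parameters. A hypothesis of this kind also appears
in the later account \cite{Ze}. For $\SL(n)$, one can work with
Wronskian determinants instead \cite{KSZ,KZ}.

In this paper, we prove that every nondegenerate $Z$-twisted
Miura-Pl\"ucker oper is a $Z$-twisted Miura oper
(Theorem~\ref{MPisM}), and we deduce the bijection with solutions of
\eqref{bethe} (Theorem~\ref{Mbethe}). There is no condition on $\fg$,
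on $Z$, or on the degrees. After a diagonal gauge transformation, the
connection is $\partial_z+Z+\sum F_ie_i$, and the Miura-Pl\"ucker
condition says that each coefficient $F_i$ can be removed by a rational
gauge transformation $e^{\phi_ie_i}$, at the cost of terms of greater
height. The proof then has two steps. First, at a given point of $\C$,
we remove only those $F_i$ which have a pole there. By the Serre
relations, the new terms are regular at that point, so there is no
monodromy (Proposition~\ref{local}). Second, we remove the whole
nilpotent part, one height at a time. The only obstructions are
residues, and they vanish because there is no monodromy
(Proposition~\ref{global}). We use no B\"acklund transformations and no
deformation of the given solution, and no result of \cite{BSZ} is
assumed.

Several ingredients have earlier sources. The passage between Wronskian
relations and Bethe equations by residues is found in the work of
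Mukhin and Varchenko \cite{MV1,MV2}, and Section~\ref{S:qq} is a
condensed version of the argument in \cite[\S5]{BSZ}. That Bethe roots
are apparent singularities is the basic observation of
\cite{FFRe,Fr,FFTL}. It is also recorded in \cite[Theorem 5.17]{BSZ},
where it is checked with a lower triangular gauge transformation but is
not used in the proof of the main theorem. The closest precedent for
our approach is \cite{MV1}, where, for $Z=0$, iterated reproductions
(that is, B\"acklund transformations) are used to show that the
monodromy is central and to write down the horizontal sections.
Finally, simplifying a triangular system by solving successive linear
equations in rational functions is a standard technique in the theory
of reduced forms of Kolchin and Kovacic; see \cite{DW}. Our
contribution is to observe that this technique and the local absence of
monodromy together give the whole theorem, with no analysis of the
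irregular singularity.

\section{Twisted Miura and Miura-Pl\"ucker opers}\label{S:opers}

\subsection{Notation and gauge transformations}

Fix opposite Borel subgroups $B_\pm=HN_\pm$ of $G$, with Lie algebras
$\fb_\pm=\fh\oplus\fn_\pm$, and Chevalley generators $e_i,f_i,\cha_i$
with $e_i\in\fn_+$. Our convention is
$a_{ij}=\langle\alpha_j,\cha_i\rangle$, so the Serre relations read
\begin{equation}\label{serre}
(\ad e_i)^{1-a_{ij}}e_j=0,\qquad i\ne j.
\end{equation}
Choose a root vector $e_\beta$ for each positive root $\beta$, with
$e_{\alpha_i}=e_i$. For $k\ge1$, let $\fn_{\ge k}$ be the span of the
$e_\beta$ of height $\hgt\beta\ge k$. These are ideals of $\fb_+$, they
vanish for large $k$, and
$[\fn_{\ge k},\fn_{\ge k}]\subset\fn_{\ge k+1}$. We write $G(z)$,
$\fn_+(z)$, and so on for points over $\C(z)$, and a prime denotes the
derivative in $z$.

Throughout, $Z$ is an arbitrary element of $\fh$ (called $Z^H$ in
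\cite{BSZ}). Twists in $\fb_+$ are discussed in Remark~\ref{borel}. The
points $z_k$ and the coweights $\check\lambda_k$ are encoded by
\[
\Lambda_i(z)=\prod_{k=1}^N(z-z_k)^{\langle\alpha_i,\check\lambda_k\rangle},
\qquad i=1,\dots,r,
\]
and any $r$ monic polynomials arise in this way.

The gauge action is
$g(\partial_z+A)g^{-1}=\partial_z+\Ad(g)A-g'g^{-1}$. For
$X\in\fn_+(z)$, it is given by the finite series
$e^X\nabla e^{-X}=\nabla+[X,\nabla]+\frac12[X,[X,\nabla]]+\cdots$, where
$[X,\partial_z]=-X'$. Hence, for $X,n\in\fn_{\ge k}(z)$,
\begin{equation}\label{gauge}
e^X(\partial_z+Z+n)e^{-X}\equiv\partial_z+Z+n-X'-[Z,X]
\pmod{\fn_{\ge k+1}(z)}.
\end{equation}
If $X$ and $n$ lie in the $\C(z)$-span of a set of mutually commuting
root vectors, then all the omitted brackets vanish, and \eqref{gauge}
is an equality.

\subsection{Miura opers with regular singularities}

A \emph{Miura $G$-oper} with regular singularities determined by the
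$\Lambda_i$ consists of a $G$-bundle on $\PP^1$, a meromorphic
connection $\nabla$ on it, and reductions $\cF_{B_+}$ and $\cF_{B_-}$
to the two Borel subgroups. One requires that $\nabla$ preserve
$\cF_{B_+}$ and that, in some rational trivialization of $\cF_{B_-}$,
its matrix lie in $\sum\Lambda_ie_i+\fb_-(z)$. As is implicit in
\cite{BSZ}, Miura opers which are isomorphic over a dense Zariski open
set are identified.

Miura opers are then the same as operators
\begin{equation}\label{miura}
\nabla=\partial_z+A^H(z)+\sum_{i=1}^r\Lambda_i(z)e_i,
\qquad A^H(z)\in\fh(z).
\end{equation}
We recall the standard argument (cf.\ \cite{Fr} and \cite[\S2]{BSZ}).
Changing the trivialization by $N_-(z)$ keeps the matrix in
$\sum\Lambda_ie_i+\fb_-(z)$. By the Bruhat decomposition over $\C(z)$,
we may therefore assume that $\cF_{B_+}$ is the constant flag
$\sigma B_+$, with $\sigma$ in the Weyl group. The matrix now lies in
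$\Ad(\sigma)\fb_+(z)$ and involves every $e_i$. Thus every
$\sigma^{-1}\alpha_i$ is positive, so $\sigma=1$, and we get
\eqref{miura}. Two such trivializations differ by an element of
$B_-(z)\cap B_+(z)=H(z)$ fixing every $\Lambda_ie_i$. This element is
central, so $A^H$ is unique. Conversely, \eqref{miura} defines a Miura
oper on the trivial bundle.

\subsection{$Z$-twistedness and nondegeneracy}

Let $\nu_i$ be a highest weight vector in the $i$th fundamental
representation, and let $W_i$ be the $B_+$-submodule with basis
$\nu_i,f_i\nu_i$.

\begin{Def}\label{twisted}
The operator \eqref{miura} is a \emph{$Z$-twisted Miura oper} if
$\nabla=v(\partial_z+Z)v^{-1}$ for some $v\in B_+(z)$. It is a
\emph{$Z$-twisted Miura-Pl\"ucker oper} if, for some $v\in B_+(z)$, the
two sides induce the same connection on each of $W_1,\dots,W_r$.
\end{Def}

The ideal $\fn_{\ge2}$ acts by zero on $W_i$, and the first row of the
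matrix of $x\in\fb_+$ on $W_i$ consists of the coefficients of $\cha_i$
and $e_i$ in $x$. The Miura-Pl\"ucker condition is therefore
\begin{equation}\label{MP}
\nabla\equiv v(\partial_z+Z)v^{-1}\pmod{\fn_{\ge2}(z)}.
\end{equation}
If $\prod y_i^{\cha_i}$ is the image of $v$ in $H(z)$, then \eqref{MP}
gives $A^H=Z-\sum(y_i'/y_i)\cha_i$. In particular, $\nabla$ determines
the rational functions $y_i$ up to scalars.

To a tuple $q=(q^1_+,\dots,q^r_+)$ of monic polynomials, we attach the
Miura oper and the polynomials
\[
\nabla_q=\partial_z+Z-\sum_{i=1}^r\frac{(q^i_+)'}{q^i_+}\,\cha_i
+\sum_{i=1}^r\Lambda_ie_i,
\qquad
\rho_i=\Lambda_i\prod_{j\ne i}(q^j_+)^{-a_{ji}}.
\]
Distinct tuples give distinct Miura opers. Written out, the
nondegeneracy conditions of \cite[Definitions 3.4, 3.6, and 3.7]{BSZ}
are as follows.

\begin{Def}\label{nondeg}
The tuple $q$ is \emph{nondegenerate} if each $q^i_+$ has simple roots
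and is coprime to $\rho_i$. A $Z$-twisted Miura or Miura-Pl\"ucker oper
is \emph{nondegenerate} if it equals $\nabla_q$ for such a tuple.
\end{Def}

We will work in the gauge where the Cartan part of $\nabla_q$ is
constant. Setting $h_q=\prod_j(q^j_+)^{\cha_j}\in H(z)$, we have
\begin{equation}\label{D}
D_q:=h_q^{-1}\nabla_qh_q=\partial_z+Z+\sum_{i=1}^rF_ie_i,
\qquad
F_i=\Lambda_i\prod_{j=1}^r(q^j_+)^{-a_{ji}}=\frac{\rho_i}{(q^i_+)^2}.
\end{equation}

\section{Residues, the $qq$-system, and the Bethe Ansatz
equations}\label{S:qq}

\subsection{A scalar equation}

The following elementary lemma is used here for the simple roots and in
the next section for all positive roots.

\begin{Lem}\label{scalar}
Let $\xi\in\C$ and $F\in\C(z)$. The equation $\phi'+\xi\phi=F$ has a
solution $\phi\in\C(z)$ if and only if $e^{\xi z}F$ has residue zero at
every point of $\C$.
\end{Lem}

\begin{proof}
For rational $\phi$, the function
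$e^{\xi z}(\phi'+\xi\phi)=(e^{\xi z}\phi)'$ has no residues. This
proves necessity. It also shows that neither condition changes when we
subtract an expression $\phi'+\xi\phi$ from $F$. With
$\phi=c(z-w)^{1-m}$ and a suitable $c$, this lowers the order of a pole
of order $m\ge2$ at $w$ and leaves the other poles in $\C$ alone. We
may thus assume that all poles of $F$ in $\C$ are simple. The residue
condition now says that $F$ is a polynomial. Take $\phi$ to be a
primitive of $F$ if $\xi=0$, and
$\phi=\sum_{m\ge0}(-1)^m\xi^{-m-1}F^{(m)}$ otherwise.
\end{proof}

\subsection{Miura-Pl\"ucker opers and the $qq$-system}

The \emph{$qq$-system} is the set of Wronskian relations
\begin{equation}\label{qq}
q^i_+(q^i_-)'-q^i_-(q^i_+)'+\langle\alpha_i,Z\rangle q^i_+q^i_-=\rho_i,
\qquad i=1,\dots,r.
\end{equation}
In terms of $\phi_i=q^i_-/q^i_+$, it becomes
\begin{equation}\label{phi}
\phi_i'+\langle\alpha_i,Z\rangle\phi_i=F_i,\qquad i=1,\dots,r.
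\end{equation}

\begin{Prop}\label{equiv}
For a nondegenerate tuple $q$, the following are equivalent:
\begin{enumerate}
\item $\nabla_q$ is a $Z$-twisted Miura-Pl\"ucker oper;
\item the equations \eqref{phi} have rational solutions $\phi_i$;
\item there are polynomials $q^i_-$ satisfying \eqref{qq};
\item the roots $w^i_\ell$ of the $q^i_+$ satisfy \eqref{bethe}.
\end{enumerate}
\end{Prop}

\begin{proof}
$(1)\Leftrightarrow(2)$. If $v$ satisfies \eqref{MP} for $\nabla_q$,
then each $y_i$ is a scalar multiple of $q^i_+$. Multiplying $v$ on the
right by a constant element of $H$ does not affect \eqref{MP}, so it is
enough to consider $v=h_qe^{-X}$ with $X\in\fn_+(z)$. For such $v$,
\eqref{MP} says that $e^XD_qe^{-X}\equiv\partial_z+Z$ modulo
$\fn_{\ge2}(z)$. By \eqref{gauge} with $k=1$, this holds exactly when
the coefficients $\phi_i$ of the $e_i$ in $X$ satisfy \eqref{phi}.

$(2)\Leftrightarrow(3)$. We need only check that $q^i_+\phi_i$ is a
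polynomial for any rational solution of \eqref{phi}. A pole of $\phi_i$
of order $m\ge1$ in $\C$ is a pole of $F_i=\rho_i/(q^i_+)^2$ of order
$m+1$. It is therefore a root of $q^i_+$, and $m=1$.

$(2)\Leftrightarrow(4)$. The poles of $F_i$ in $\C$ are the points
$w=w^i_\ell$. By nondegeneracy,
$R(z)=(z-w)^2e^{\langle\alpha_i,Z\rangle z}F_i(z)$ is holomorphic and
nonzero at $w$. The residue of $e^{\langle\alpha_i,Z\rangle z}F_i$ at
$w$ is $R'(w)$, and the product formula in \eqref{D} shows that
$R'(w)/R(w)$ is the left side of \eqref{bethe}. Now apply
Lemma~\ref{scalar}.
\end{proof}

\section{Monodromy and $Z$-twisted Miura opers}\label{S:main}

Let $A$ be a $\fg$-valued meromorphic function on $\C$. We say that
$\partial_z+A$ has \emph{no monodromy at} $w\in\C$ if the equation
$Y'Y^{-1}=-A$ has a single-valued holomorphic $G$-valued solution on a
small punctured disc around $w$. All solutions on that punctured disc
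are then single-valued, since any two differ by a constant right
factor. The condition holds when $A$ is regular at $w$, and it is
preserved by gauge transformations which are holomorphic on a punctured
disc around $w$. The connection is \emph{monodromy-free} if it has no
monodromy at any point of $\C$.

\subsection{The Serre relations and apparent singularities}

We first show that the poles of $D_q$ can be removed one point at a
time.

\begin{Prop}\label{local}
Let $\{q^i_+,q^i_-\}$ be a polynomial solution of \eqref{qq} with the
$q^i_+$ monic. Assume that $q^i_+$ and $q^j_+$ are coprime whenever
$a_{ij}<0$. Then $D_q$ is monodromy-free.
\end{Prop}

\begin{proof}
Fix $w\in\C$, and set
\[
I=\{i\mid q^i_+(w)=0\},\qquad X=\sum_{i\in I}\phi_ie_i,
\qquad \phi_i=q^i_-/q^i_+.
\]
By assumption, $a_{ij}=0$ for distinct $i,j\in I$, so the $e_i$ with
$i\in I$ commute. By \eqref{phi} and the equality case of
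\eqref{gauge}, $e^X$ takes $\partial_z+Z+\sum_{i\in I}F_ie_i$ to
$\partial_z+Z$. Hence
\begin{equation}\label{localgauge}
e^XD_qe^{-X}=\partial_z+Z+\sum_{j\notin I}F_j
\Big(\prod_{i\in I}e^{\phi_i\ad e_i}\Big)e_j.
\end{equation}
Expand the exponentials. Since the operators $\ad e_i$, $i\in I$,
commute, \eqref{serre} shows that $\prod_{i\in I}(\ad e_i)^{m_i}e_j$
vanishes unless $m_i\le-a_{ij}$ for all $i\in I$. When these
inequalities hold, its coefficient is a constant multiple of
\[
F_j\prod_{i\in I}\phi_i^{m_i}
=\Lambda_j\prod_{k\notin I}(q^k_+)^{-a_{kj}}
\prod_{i\in I}(q^i_-)^{m_i}(q^i_+)^{-a_{ij}-m_i}.
\]
The only negative exponent on the right is that of $q^j_+$, and
$q^j_+(w)\ne0$. Thus \eqref{localgauge} is regular at $w$, and $D_q$
has no monodromy there.
\end{proof}

\subsection{Monodromy-free connections are $Z$-twisted}

Next, we pass from this local information to a single rational gauge
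transformation.

\begin{Prop}\label{global}
Let $D=\partial_z+Z+n$ with $n\in\fn_+(z)$. If $D$ is monodromy-free,
then $D=u(\partial_z+Z)u^{-1}$ for some $u\in N_+(z)$.
\end{Prop}

\begin{proof}
Suppose that $n=\sum n_\beta e_\beta$ lies in $\fn_{\ge k}(z)$. We will
find an element of $N_+(z)$ which takes $D$ into
$\partial_z+Z+\fn_{\ge k+1}(z)$. The new connection is again
monodromy-free, and $\fn_{\ge k}=0$ for large $k$, so the proposition
follows by iteration.

The gauge transformation $e^{zZ}$ is entire, so
\[
e^{zZ}De^{-zZ}=\partial_z+A,\qquad
A=\sum_{\hgt\beta\ge k}e^{\langle\beta,Z\rangle z}n_\beta e_\beta,
\]
is monodromy-free. On a small punctured disc around $w\in\C$, let $Y$
be the solution of $Y'Y^{-1}=-A$ which equals $1$ at a chosen point. It
is single-valued, and it takes values in the unipotent group
$\exp\fn_{\ge k}$ because $A$ takes values in $\fn_{\ge k}$. We can
therefore write $Y=\exp(-\sum_{\hgt\beta\ge k}\psi_\beta e_\beta)$ with
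single-valued holomorphic functions $\psi_\beta$. As
$\fn_{\ge k}/\fn_{\ge k+1}$ is abelian, the equation for $Y$ gives
\[
\psi_\beta'=e^{\langle\beta,Z\rangle z}n_\beta
\qquad\text{when }\hgt\beta=k.
\]
In particular, the right side has residue zero at $w$.

Since $w$ was arbitrary, Lemma~\ref{scalar} provides, for each $\beta$
of height $k$, a rational function $\phi_\beta$ with
$\phi_\beta'+\langle\beta,Z\rangle\phi_\beta=n_\beta$. Set
$X=\sum_{\hgt\beta=k}\phi_\beta e_\beta$. By \eqref{gauge},
$e^XDe^{-X}$ lies in $\partial_z+Z+\fn_{\ge k+1}(z)$.
\end{proof}

\subsection{Nondegenerate $Z$-twisted Miura-Pl\"ucker opers are
$Z$-twisted Miura opers}

The main results now follow.

\begin{Thm}\label{MPisM}
For any $Z\in\fh$ and any monic polynomials $\Lambda_1,\dots,\Lambda_r$,
a nondegenerate $Z$-twisted Miura-Pl\"ucker $G$-oper is a nondegenerate
$Z$-twisted Miura $G$-oper.
\end{Thm}

\begin{proof}
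The oper is $\nabla_q$ for a nondegenerate tuple $q$. By
Proposition~\ref{equiv}, $q$ extends to a polynomial solution of
\eqref{qq}. If $a_{ij}<0$, then $q^i_+$ divides $\rho_j$ and so is
coprime to $q^j_+$. Thus $D_q$ is monodromy-free by
Proposition~\ref{local}, and Proposition~\ref{global} gives
$D_q=u(\partial_z+Z)u^{-1}$ with $u\in N_+(z)$. Hence
$\nabla_q=v(\partial_z+Z)v^{-1}$ with $v=h_qu\in B_+(z)$.
\end{proof}

\begin{Thm}\label{Mbethe}
Let $d_1,\dots,d_r$ be nonnegative integers. The map
\[
\{w^i_\ell\}\longmapsto\nabla_q,\qquad
q^i_+(z)=\prod_{\ell=1}^{d_i}(z-w^i_\ell),
\]
is a bijection from the solutions of the Bethe Ansatz equations
\eqref{bethe} onto the nondegenerate $Z$-twisted Miura $G$-opers with
$\deg q^i_+=d_i$ for all $i$.
\end{Thm}

\begin{proof}
The denominators occurring in \eqref{bethe} are nonzero exactly when
$q$ is nondegenerate, and $\nabla_q$ determines $q$. By
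Proposition~\ref{equiv}, the map is therefore a bijection onto the
nondegenerate $Z$-twisted Miura-Pl\"ucker opers with these degrees.
They are $Z$-twisted Miura opers by Theorem~\ref{MPisM}, and the
reverse inclusion is clear from Definition~\ref{twisted}.
\end{proof}

Restricting these two theorems to admissible combinatorial data gives
\cite[Theorems 6.18 and 6.19]{BSZ}.

\begin{Rem}\label{borel}
Both theorems hold for a twist $\widetilde Z=Z+n\in\fb_+$, where
$n\in\fn_+$, with $Z$ still appearing in \eqref{bethe} and in
$\nabla_q$. Indeed, $\partial_z+\widetilde Z$ has no poles in $\C$, so
it is $N_+(z)$-equivalent to $\partial_z+Z$ by
Proposition~\ref{global}. Replacing $Z$ by $\widetilde Z$ thus changes
neither notion in Definition~\ref{twisted}.
\end{Rem}

\begin{Rem}
Propositions~\ref{local} and~\ref{global} also apply to many degenerate
solutions of the $qq$-system: $q^i_+$ may have multiple roots or share
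roots with $\Lambda_i$. However, the coprimality assumption cannot
simply be dropped. Take $G=\SL(3)$, $Z=0$, $\Lambda_1=z$, and
$\Lambda_2=1$. Then
\[
q^1_+=z^2,\qquad q^1_-=-z,\qquad q^2_+=z,\qquad q^2_-=z^2
\]
solves \eqref{qq}, and $D_q=\partial_z+z^{-2}e_1+e_2$. The gauge
transformation $e^{ze_2}e^{-e_1/z}$ takes $D_q$ to
$\partial_z-z^{-1}[e_1,e_2]$. Hence $\nabla_q$ satisfies \eqref{MP},
but it has monodromy at $0$ and so is not a $Z$-twisted Miura oper.
\end{Rem}

\end{document}
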